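\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}

\title{\bf Information Capacity of the Quantum State\\ of the Exterior Gravity Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Calmet and Hsu constructed the BRST state of the linearized field of a static mass and proposed that it encodes the state of the source. We extend the state to every stationary source and compute how much it encodes. Let the source have radius $a$ and mass $\mu$ in Planck units, and allow all gauge-invariant measurements outside radius $R=ae^b$. The Poincar\'e charges can be read exactly. For static mass distributions, the Holevo capacity of everything else is asymptotic to $\log^3(\mu b^2)/3b^2$ when $\mu b^2\gg1$, and to $\sqrt{\pi/8}\,\mu\log(1/\mu b^2)$ when $\mu b^2\ll1\ll\mu$. Currents and stresses double the first expression and change the second by at most a constant factor. The exterior information thus follows an area law and then saturates at the square root of the Bekenstein--Hawking entropy of the mass, times a logarithm.
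\end{abstract}

\section{Introduction}

This paper determines how much information about a compact source is contained in the quantum state of its exterior linearized field. Calmet and Hsu \cite{CH}, adapting Barnich's treatment of the Coulomb field \cite{Barnich}, obtained that state for a static mass density. They showed that it fixes the energy of the source. For sources of equal energy they appealed to further data, including higher multipoles, but did not calculate what those data reveal.

Related states appear in \cite{SER,CGR,BDS}. Donnelly and Giddings \cite{DG} showed that suitably chosen dressings hide everything except the Poincar\'e charges. The stationary state is not such a dressing, because its multipoles extend to infinity. The distinguishability of two given fields has been studied in connection with decoherence \cite{Belenchia,DS}. We know of no earlier determination of the capacity of the whole family of sources of a given mass and size.

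For a source of mass $M$ and radius $a$, observed outside radius $R>a$, put
\begin{equation}
\mu=\sqrt G\,M,\qquad b=\log(R/a),\qquad \lambda=\mu b^2 .
\end{equation}
Let $C_1$ be the Holevo capacity, at fixed Poincar\'e charges, of the nonnegative static densities. Let $C_2$ be that of all stationary sources obeying the dominant energy condition. We prove
\begin{align}
C_\nu&=\frac{\nu}{3}\,\frac{\log^3\lambda}{b^2}\left[1+O\!\left(\frac{\log\log\lambda}{\log\lambda}\right)\right]
&&(\lambda\to\infty,\ \nu=1,2),\label{far}\\
C_1&=\sqrt{\frac\pi8}\;\mu\,\log\frac1\lambda\;\big[1+o(1)\big]
&&(\lambda\to0,\ \mu\to\infty).\label{near}
\end{align}
The first formula is uniform for $0<b\le b_0$, with any fixed $b_0$. In the second, the two limits may be taken at any relative rate. At the crossover $\lambda\sim1$, both capacities are of order $\mu$.

The argument runs as follows:
\begin{align*}
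\text{BRST state of a stationary source}
&\Longrightarrow\text{its restriction to the exterior}\\
&\Longrightarrow\text{exact relative entropy of two sources}\\
&\Longrightarrow\text{matching bounds on the capacity}.
\end{align*}
The first steps use known tools: coherent displacement, the Benedetti--Casini reduction of the graviton to two scalars \cite{BC}, and the entropy formula of Longo and Morsella \cite{LM}. The last step is the main new work. It borrows ideas from the theory of metric entropy \cite{KT,Maurey,YB}.

We use $\hbar=c=1$, signature $(-+++)$, natural logarithms and real orthonormal spherical harmonics. As in \cite{CH}, gravity is linearized about Minkowski space and the source is external. In estimates, $c$ denotes a positive constant that may change from line to line.

\section{The Calmet--Hsu construction and stationary sources}

\subsection{The sourced BRST state}

Let $T^{\alpha\beta}$ be smooth, conserved, time independent and supported in $r\le a$. The minimal BRST charge is
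\begin{equation}
\Omega_T=\int d^3x\,\Big[c^\alpha\big(G^{(1)}_{0\alpha}-8\pi G\,T_{0\alpha}\big)+C_\alpha p^\alpha\Big].
\end{equation}
Here $G^{(1)}_{0\alpha}$ are the linearized Hamiltonian and momentum constraints, $p^\alpha$ are the primary constraints, and $c^\alpha,C_\alpha$ are their ghosts. Reference \cite{CH} treats the case in which only $T^{00}$ is nonzero.

The classical field with trace reverse
\begin{equation}
\bar h^T_{\alpha\beta}(\bx)=4G\int d^3y\,\frac{T_{\alpha\beta}(\by)}{|\bx-\by|}
\label{classical}
\end{equation}
satisfies the de Donder condition and all the sourced equations. The constraints are linear, so translating the canonical variables by this solution turns $\Omega_0$ into $\Omega_T$. The translated vacuum $|T\rangle$ is therefore BRST closed and stationary. It is the coherent state
\begin{equation}
\big(a_{\alpha\beta}(\bk)-q_{\alpha\beta}(\bk)\big)|T\rangle=0,\qquad
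q_{\alpha\beta}=\frac{\kappa\,\big(\tilde T_{\alpha\beta}-\frac12\eta_{\alpha\beta}\tilde T\big)}{(2k)^{3/2}},\qquad \kappa^2=32\pi G .
\label{state}
\end{equation}
For a static density $\rho$, the transverse-traceless (TT) part of $q_{ij}$ vanishes. Its transverse trace is $2\sqrt{\pi G}\,\tilde\rho/k^{3/2}$, the amplitude found in \cite{CH}. As there, no free radiation is added.

\subsection{Gauge-invariant content}

The $1/r$ tail prevents $|T\rangle$ from being a Fock vector, but it defines a state on the local observables. These are the fields $h(f)$ smeared with conserved, compactly supported tensors $f^{\alpha\beta}$, and
\begin{equation}
\omega_T\big(e^{ih(f)}\big)=e^{ih^T(f)}\,\omega_0\big(e^{ih(f)}\big),
\end{equation}
where $\omega_0$ is the free TT vacuum. By the \emph{exterior state} we mean the restriction of $\omega_T$ to observables in
\begin{equation}
\mathcal O_R=\{r>R+|t|\},
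\end{equation}
the causal domain of the region $r>R$ at $t=0$.

\section{Isolating the exterior degrees of freedom}

\subsection{Two curvature scalars}

From the linearized curvature define
\begin{equation}
E_{ij}=R_{0i0j},\quad B_{ij}=\tfrac12\epsilon_{ikl}R_{klj0},\qquad
U^E=x^ix^jE_{ij},\quad U^B=x^ix^jB_{ij}.
\end{equation}
In vacuum both scalars obey the wave equation. For the free graviton,
\begin{equation}
U^{E,B}=-\sum_{\ell\ge2,\,m}\sqrt{4\pi G(\ell-1)\ell(\ell+1)(\ell+2)}\;\frac{\psi^{E,B}_{\ell m}(t,r)}{r}\,Y_{\ell m},
\label{reduction}
\end{equation}
where the $\psi_{\ell m}$ are independent, canonically normalized radial modes of a massless scalar. Their Cauchy data in $r>R$ generate the von Neumann algebra of $\mathcal O_R$. Moreover, $U^E$ and $U^B$ determine a vacuum solution in $\mathcal O_R$ up to gauge. This is the reduction of \cite{BC}; Appendix~A derives the form used here.

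\subsection{The displacement produced by the source}

Introduce the mass and current moments
\begin{equation}
I_{\ell m}=\int d^3x\,(T^{00}+T^{ii})\,r^\ell Y_{\ell m},\qquad
J_{\ell m}=\frac{2}{\ell+1}\int d^3x\;T^{0i}\big[\nabla(r^\ell Y_{\ell m})\times\bx\big]_i .
\label{moments}
\end{equation}
For a stationary field, $U^E=-\frac12r^2\partial_r^2h_{00}$ and $U^B=-\frac12(r\partial_r-1)(\epsilon_{ijk}x^i\partial_jh_{0k})$. Inserting \eqref{classical} gives, for $r>a$,
\begin{equation}
(U^E,U^B)=-4\pi G\sum_{\ell\ge0,\,m}\frac{(\ell+1)(\ell+2)}{2\ell+1}\,(I_{\ell m},J_{\ell m})\,\frac{Y_{\ell m}}{r^{\ell+1}} .
\end{equation}
The terms with $\ell\le1$ are the mass, the mass dipole and the angular momentum. The linear momentum of a stationary source vanishes. Since \eqref{reduction} contains no modes with $\ell\le1$, these components have no fluctuations. Sources with different charges are perfectly distinguishable at every $R$.

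Now fix the charges and subtract their common field. By \eqref{reduction}, the exterior state becomes the coherent state $\omega_z$ with
\begin{equation}
\langle\psi_{\ell m}\rangle=z_{\ell m}(R/r)^\ell,\qquad\langle\dot\psi_{\ell m}\rangle=0\qquad(r>R),
\label{mean}
\end{equation}
where
\begin{equation}
(z^E_{\ell m},z^B_{\ell m})=\frac{\gamma_\ell}{R^\ell}\,(I_{\ell m},J_{\ell m}),\qquad
\gamma_\ell^2=\frac{\pi G}{(\ell+\frac12)^2}\,\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)} .
\label{z}
\end{equation}
The data \eqref{mean} have normalizable extensions to $r<R$, so all the $\omega_z$ are normal states on the same algebra. We regard $z$ as a real vector with Euclidean norm $|z|$.

\section{Distinguishing two exterior states}

\subsection{Vacuum fluctuations of the radial modes}

Set $y=\log(r/R)$ and $p=r\dot\psi$, so that $[\psi(y),p(y')]=i\delta(y-y')$. The equal-time vacuum covariances of $\psi$ and $p$ depend only on $y-y'$. Their Fourier transforms are $1/(2m_\ell)$ and $m_\ell/2$ respectively, where (Appendix~B)
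\begin{equation}
m_\ell(\tau)=2\left|\frac{\Gamma\big(\frac{\ell+2+i\tau}2\big)}{\Gamma\big(\frac{\ell+1+i\tau}2\big)}\right|^2
=\sqrt{\ell^2+\tau^2}\;\big[1+O(1/\ell)\big].
\label{symbol}
\end{equation}
The last equality is Stirling's formula and is uniform in $\tau$. The symmetrized mixed covariance vanishes.

\subsection{The exact relative entropy}

Consider a coherent state of a massless scalar with smooth, compactly supported Cauchy data. Its entropy relative to the vacuum in the ball $r<R$ is \cite{LM}
\begin{equation}
\frac{\pi}{2R}\int_{r<R}d^3x\,(R^2-r^2)\big(\dot\phi^2+|\nabla\phi|^2\big)+\frac\pi R\int_{r<R}d^3x\,\phi^2 .
\end{equation}
Substituting $\phi=\psi Y_{\ell m}/r$ and integrating by parts turns this into
\begin{equation}
\pi\int_{y<0}dy\,|\sinh y|\,\Big[p^2+(\partial_y\psi)^2+\ell(\ell+1)\psi^2\Big].
\label{LMy}
\end{equation}
The reflection $y\to-y$ preserves the commutator and the covariances. Hence the same expression, integrated over $y>0$, holds for the exterior.

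Relative entropy is a closed quadratic form on one-particle space \cite{LM}. Truncations of \eqref{mean} at large $y$ and $\ell$ converge both in that space and in the norm \eqref{LMy}, so the formula applies to our data. Using $\int_0^\infty e^{-2\ell y}\sinh y\,dy=1/(4\ell^2-1)$, we find
\begin{equation}
S(\omega_z\|\omega_{w})=S(z-w),\qquad
S(z):=\sum_{\ell\ge2,\,m}\frac{\pi\ell}{2\ell-1}\Big[(z^E_{\ell m})^2+(z^B_{\ell m})^2\Big].
\label{S}
\end{equation}
In particular $\frac\pi2|z|^2\le S(z)\le\frac{2\pi}3|z|^2$. Unlike the dressing norm of \cite{CH}, this quantity is gauge invariant and needs no cutoff. A difference $\delta I_{ij}$ in the trace-free mass quadrupole, for example, contributes $6\pi G\,\delta I_{ij}\delta I_{ij}/5R^4$.

\subsection{A linear measurement}

For $f\in C_c^\infty(0,\infty)$ define, in each mode,
\begin{equation}
\Psi_{\ell m}(f)=\ell\int dy\,f(\ell y)\,\psi_{\ell m},\qquad P_{\ell m}(f)=\int dy\,f(\ell y)\,p_{\ell m}.
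\end{equation}
Their commutator is $[\Psi(f),P(f')]=i\int ff'$. Their means are $z_{\ell m}\int e^{-\xi}f(\xi)\,d\xi$ and zero. By \eqref{symbol}, their covariances tend as $\ell\to\infty$ to those of a scalar of unit mass in $1+1$ dimensions.

Fix one nonzero $f\ge0$. The operators $\Psi_{\ell m}(f)$ commute and have variances bounded uniformly in $\ell$. Measuring them returns
\begin{equation}
z+\text{independent Gaussian errors of variance at most }c\text{ per component}.
\label{homodyne}
\end{equation}

\subsection{A test with the optimal exponent}

The constant in \eqref{near} requires a better measurement. Let $u$ be a real unit vector with finitely many nonzero components, all with $\ell\ge\ell_0$. We construct the following test.

\medskip\noindent
\emph{Given $\eta>0$, and for $\ell_0$ and $\zeta_0$ large enough depending only on $\eta$, there is a projection $\Pi$, built from the exterior modes in the support of $u$, such that}
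\begin{equation}
\omega_z(\Pi)\ge1-\eta\ \text{ if }u\cdot z\ge\zeta_0,\qquad
\omega_z(\Pi)\le e^{-(1-\eta)\pi\zeta_0^2/2}\ \text{ if }|u\cdot z|\le1 .
\label{test}
\end{equation}

Start with the limiting scalar of unit mass on the half-line $\xi>0$, displaced by $\zeta e^{-\xi}$. Its relative entropy is $2\pi\int_0^\infty\xi\,T_{00}\,d\xi=\pi\zeta^2/2$ \cite{Rindler}. Relative entropy converges along an increasing sequence of subalgebras that generates the algebra \cite{OP}. So, for any $\eta'>0$, finitely many orthonormal functions $f_1,\dots,f_d\in C_c^\infty(0,\infty)$ give a $d$-oscillator subsystem with relative entropy $s\zeta^2$, where $s>(1-\eta')\pi/2$.

The vacuum is faithful on this subsystem by the Reeh--Schlieder property. In Williamson normal form its density matrix is therefore proportional to $e^{-\hat H}$, with
\begin{equation}
\hat H=\sum_{i=1}^d\beta_i\hat n_i,\qquad 0<\beta_i<\infty .
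\end{equation}
The displacement raises $\langle\hat H\rangle$ by exactly $s\zeta^2$.

Now form the collective operators $\sum u_{\ell m}\Psi_{\ell m}(f_i)$ and $\sum u_{\ell m}P_{\ell m}(f_i)$. They have the same commutators and means as this subsystem, with $\zeta=u\cdot z$. Their covariance is an average of the covariances with $\ell\ge\ell_0$, so it is arbitrarily close to the limiting one. The statements about $\hat H$ and $s$ therefore hold for them too, uniformly in $u$.

Let $\Pi$ be the spectral projection onto $\hat H\ge(1-\eta')s\zeta_0^2$. A thermal oscillator with occupation $\bar n=(e^\beta-1)^{-1}$ and displacement $v$ satisfies
\begin{equation}
\langle e^{t\hat n}\rangle=\frac1{1-\bar n(e^t-1)}\exp\frac{|v|^2(e^t-1)}{1-\bar n(e^t-1)}\qquad(t<\beta).
\end{equation}
Thus $\hat H$ has mean at least $s\zeta^2$ and variance $O(1+\zeta^2)$, and Chebyshev's inequality gives the first half of \eqref{test}. For $|\zeta|\le1$, the expectation of $e^{(1-\eta')\hat H}$ is bounded. Markov's inequality gives the second half once $\eta'$ is small and $\zeta_0$ is large.

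\section{The capacity and the set of allowed displacements}

\subsection{Definition and a general upper bound}

We consider two classes of sources, each with mass $M$, support in $r\le a$, centre of mass at the origin and zero angular momentum:
\begin{enumerate}
\item static densities, with $T^{00}=\rho\ge0$ and all other components zero;
\item all stationary conserved sources obeying the dominant energy condition.
\end{enumerate}
For class $\nu$ the capacity is the supremum over finite ensembles
\begin{equation}
C_\nu=\sup\chi,\qquad\chi=\sum_ip_i\,S(\omega_{z_i}\|\bar\omega),\qquad\bar\omega=\sum_ip_i\,\omega_{z_i}.
\end{equation}
By monotonicity of relative entropy, $C_\nu$ bounds the mutual information between the source and the outcome of any exterior measurement. Clearly $C_1\le C_2$.

Choose a countable list of approximants $w$ with weights $\pi_w$ summing to one, and call $\log(1/\pi_w)$ the \emph{length} of $w$. Replacing $\bar\omega$ by another state can only increase $\chi$ \cite{OP}. We replace it by $\sum_w\pi_w\omega_w$, which dominates each $\pi_w\omega_w$. This gives the quantum version of a standard bound \cite{YB}:
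\begin{equation}
C_\nu\le\sup_z\,\inf_w\Big[\log(1/\pi_w)+S(z-w)\Big].
\label{cost}
\end{equation}
We call the right side the \emph{cost} of the list. Disjoint ranges of $\ell$ can be approximated separately, and their costs add.

\subsection{Each band lies in a convex hull}

Equations \eqref{moments} and \eqref{z} have the form
\begin{equation}
z=\int d^3x\,\Big[(T^{00}+T^{ii})\,e_0(\bx)+T^{0i}e_i(\bx)\Big].
\end{equation}
The components of $e_\alpha$ are harmonic polynomials. By the addition theorem, the degree-$\ell$ part of $e_\alpha$ has squared norm at most $cGe^{-2b\ell}/\ell$ for $r\le a$. The energy condition gives $|T^{\alpha\beta}|\le T^{00}$, so the coefficients have total absolute integral at most $7M$.

Restrict to a band $L<\ell\le L'$. For any vector $u$, the function $|u\cdot e_\alpha|$ takes its maximum over the ball on $r=a$. By Bernstein's inequality on great circles, $u\cdot e_\alpha$ changes over an angle $\theta$ by at most $L'\theta$ times that maximum. The maximum is therefore at most twice the maximum over a net of mesh $1/(2L')$. Here a net of mesh $\delta$ means a maximal $\delta$-separated set on the unit sphere.

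By the separation theorem, $e_\alpha(\bx)$ lies in twice the convex hull of plus and minus its values on the net. Hence the band of $z$ lies in the convex hull of fixed vectors $\pm v_1,\dots,\pm v_n$, with
\begin{equation}
n\le cL'^2,\qquad|v_k|^2\le Z^2:=c\mu^2\sum_{L<\ell\le L'}\frac{e^{-2b\ell}}\ell .
\label{hull}
\end{equation}
The same argument shows that moving mass on $r=a$ through angles at most $\theta$ changes the band by an element of $L'\theta$ times this hull.

\subsection{Two ways to approximate a convex hull}

Such a hull can be approximated in either of two ways:
\begin{align}
\text{length}&\le cn\log\Big(2+\frac Z{n\delta}\Big),&|z-w|^2&\le n\delta^2&&\text{for any }\delta>0,\label{round}\\
\text{length}&\le cK\log\Big(2+\frac nK\Big),&|z-w|^2&\le Z^2/K&&\text{for any }K>0.\label{sample}
\end{align}
For \eqref{round}, round the coefficients of the $v_k/Z$ to neighbouring multiples of $\delta$, independently and without bias. The mean squared error is at most $n\delta^2/4$. There are at most $2^n\binom{\lfloor Z/\delta\rfloor+2n}{n}$ possible results.

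Equation \eqref{sample} is Maurey's argument \cite{Maurey}. Draw $\lceil K\rceil$ of the vectors $\pm v_k$ independently, with the convex coefficients as probabilities, and average them. The mean squared error is at most $Z^2/K$, and there are at most $\binom{2n+\lceil K\rceil}{\lceil K\rceil}$ results. For $K<1$ take $w=0$.

\subsection{Low and high multipoles}

Split $\ell\le L$ into the bands $(2^{-i-1}L,2^{-i}L]$, $i\ge0$. They have $n\le c4^{-i}L^2$ and $Z\le c\mu$. Applying \eqref{round} with $\delta=\mu/L^2$ and summing gives
\begin{equation}
\text{length}\le cL^2,\qquad|z-w|\le c\mu/L\qquad(\ell\le L).
\label{low}
\end{equation}
The damping factor was not used, so \eqref{low} also holds for the vector with components $e^{b\ell}z_{\ell m}$.

Next let $L\ge1/b$ and $K_0=\mu e^{-bL}$. The band $(2^iL,2^{i+1}L]$ has $n\le c4^iL^2$ and $Z\le cK_0e^{-2^i}$. Applying \eqref{sample} with $K=2^{-i}K_0$ and summing gives
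\begin{equation}
\text{cost}\le cK_0\log\big(2+L^2/K_0\big)\qquad(\ell>L).
\label{high}
\end{equation}
Only finitely many bands have $K\ge1$, so every approximant has finitely many nonzero components.

\section{Computing the capacity away from the surface}

In this section $\lambda\to\infty$ with $b\le b_0$. Put $\Lambda=\log\lambda$ and $L=\Lambda/b$. Class $\nu$ excites $\nu$ parities, so the number $D$ of active components with $\ell\le L$ is of order $L^2$. Both bounds will reduce to
\begin{equation}
\nu\sum_{2\le\ell\le L}(2\ell+1)(\Lambda-b\ell)=\frac{\nu\Lambda^3}{3b^2}+O(L^2).
\label{sum}
\end{equation}

\subsection{Upper bound}

Here $K_0=b^{-2}$, so by \eqref{high} the modes $\ell>L$ cost $O(L^2)$.

For $\ell\le L$, apply \eqref{low} to $e^{b\ell}z_{\ell m}$. Since $\mu/L\le\lambda L$, this places $z$ in one of $e^{cL^2}$ ellipsoids with semi-axes $cL\lambda e^{-b\ell}$. Now round $z$ to the integer lattice, at squared error at most $D/4$.

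Because $\lambda e^{-b\ell}\ge1$, the unit cubes about the resulting lattice points lie in the same ellipsoid enlarged by a constant factor. The unit ball in $D$ dimensions has volume at most $(c/L)^D$. The number of lattice points per ellipsoid is therefore at most $c^D\prod\lambda e^{-b\ell}$, with one factor for each active component. Equations \eqref{cost} and \eqref{sum} give
\begin{equation}
C_\nu\le\frac{\nu\Lambda^3}{3b^2}+O(L^2).
\end{equation}

\subsection{Lower bound}

Choose a smooth radial profile $\varrho\ge0$ of total mass $M$. Concentrate it just inside $r=a$, so that the mean of $r^\ell$ is at least $a^\ell/2$ for $\ell\le L$. Set $T^{ij}=0$ and
\begin{equation}
T^{00}=\varrho(r)\Big[1+\sum u^E_{\ell m}Y_{\ell m}\Big],\qquad
T^{0i}=\varrho(r)\sum u^B_{\ell m}\frac{(\bx\times\nabla Y_{\ell m})_i}{\sqrt{\ell(\ell+1)}},
\end{equation}
with sums over $2\le\ell\le L$, and $u^B=0$ in class 1. These sources are conserved and have the required charges.

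The energy condition holds if the momentum density has magnitude at most $T^{00}/2$. It is enough that the first sum be bounded by $1/2$ and each component of the second by $1/8$. All of these are spherical polynomials of degree at most $L$, so half those bounds on a net of mesh $1/(2L)$ suffice. The admissible $u$ thus include an intersection $\mathcal B$ of at most $cL^2$ slabs $|u\cdot v|\le1/16$, where $|v|\le cL$ by the addition theorem.

\v Sid\'ak's inequality \cite{Sidak} says that the centred Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. With variance $L^{-2}$ per component, $\mathcal B$ has measure at least $e^{-cL^2}$. The Gaussian density is at most $L^D$, so $\mathcal B$ has volume at least $(c/L)^D$.

Take $u$ uniform in $\mathcal B$. The map $u\mapsto z$ is diagonal, with entries of magnitude at least $c\mu e^{-b\ell}/L$. Hence the differential entropy of $z$ is at least
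\begin{equation}
\nu\sum_{2\le\ell\le L}(2\ell+1)\log\frac{c\mu e^{-b\ell}}{L^2}.
\end{equation}
Adding independent noise cannot lower differential entropy, and the noise in \eqref{homodyne} has entropy at most $cD$. The mutual information of that measurement is at least the difference. It can be approached by finite ensembles, by discretizing $\mathcal B$. Since $\mu/L^2=\lambda/\Lambda^2$, we obtain
\begin{equation}
C_\nu\ge\frac{\nu\Lambda^3}{3b^2}-O(L^2\log\Lambda).
\end{equation}
This proves \eqref{far}.

\section{Computing the capacity near the surface}

\subsection{The order of magnitude}

Let $\lambda\le1\le\mu$. By \eqref{low}, the modes $\ell\le\sqrt\mu$ cost $O(\mu)$. By \eqref{high}, the modes $\ell>1/b$ cost at most $c\mu\log(2/\lambda)$. The band between them has $n\le c\mu/\lambda$ and $Z^2\le c\mu^2\log(2/\lambda)$. Using \eqref{sample} with $K=\mu$ gives
\begin{equation}
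C_1\le C_2\le c\mu\log(2/\lambda).
\label{crude}
\end{equation}
At fixed $M$ and $R$, both classes grow with $a$. So \eqref{far} and \eqref{crude} together show that both capacities are of order $\mu$ when $\mu\to\infty$ with $\lambda$ bounded above and below.

\subsection{A critical mass}

For the rest of this section we take class 1, with $\lambda\to0$, $\mu\to\infty$ and $\Lambda=\log(1/\lambda)$. Sweeping $\rho$ onto $r=a$ with the Poisson kernel preserves all harmonic moments. Therefore
\begin{equation}
z_{\ell m}=\gamma_\ell\,e^{-b\ell}\int Y_{\ell m}\,d\sigma
\end{equation}
for a positive measure $\sigma$ of mass $M$ on the unit sphere.

Fix an integer $N\ge2$. We use $N$ bands $(L_{j-1},L_j]$ with $L_j=\sqrt\mu\,Q^j$, where $Q\to\infty$ will be chosen below. The constants $c$ do not depend on $N$, and $N\to\infty$ is taken last.

To band $j$ we attach a smooth window $0\le g\le1$ and the kernel
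\begin{equation}
\mathcal K(\theta)=\sum_\ell g(\ell+\tfrac12)\,\frac{2\ell+1}{4\pi(\ell+\frac12)^2}\,P_\ell(\cos\theta).
\end{equation}
The window can be chosen either equal to one on the band or supported inside it. In both cases (Appendix~B),
\begin{equation}
|\mathcal K(\theta)|\le\mathcal K(0)=\frac{\log Q}{2\pi}+O(1),\qquad|\mathcal K(\theta)|\le\frac{c}{(L_{j-1}\theta)^3}.
\label{kernel}
\end{equation}
With the first choice, \eqref{z} and \eqref{S} bound the contribution of any measure $\sigma'$ to this band by
\begin{equation}
S\le\big[1+o(1)\big]\,\frac{\pi^2G}2\iint\mathcal K\,d\sigma'\,d\sigma' .
\label{energy}
\end{equation}

To leading order, a point mass $m$ contributes $(\pi Gm^2/4)\log Q$ per band. Refining its position on the sphere by a factor $Q$ takes length $2\log Q$. The two are equal at
\begin{equation}
m_*=\sqrt{\frac{8}{\pi G}} .
\end{equation}
A similar balance fixes the freezing point of a particle in a logarithmically correlated potential \cite{CLD}. We now prove that $C_1=[1+o(1)]\,(M/m_*)\Lambda$, which is \eqref{near}.

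\subsection{Upper bound}

Choose $Q$ so that $L_N=\Lambda/b$. Then $2N\log Q=[1+o(1)]\Lambda$. By \eqref{low} and \eqref{high}, the modes outside $(L_0,L_N]$ cost $O(\mu)$. Within this range we record the positions of concentrations heavier than $m_*$, and leave the remaining mass in the error term.

\emph{Recording the concentrations.} For $0\le j\le N$, let $H_j$ be the set of points whose open cap of radius $1/L_j$ has mass at least $m_*$. These sets decrease with $j$. Choose a maximal $2/L_j$-separated subset of $H_j$, with $k_j$ points. The caps of radius $1/L_j$ about these points are disjoint. For $j\ge1$ and $Q\ge2$ they lie in $H_{j-1}$. Hence
\begin{equation}
k_0\le M/m_*,\qquad k_j\le\sigma(H_{j-1})/m_* .
\end{equation}
Record for each point its nearest neighbour in a fixed net of mesh $1/L_j$. The caps of radius $3/L_j$ about the recorded points cover $H_j$.

At level zero there are at most $e^{c\mu}$ possible records. Given level $j-1$, there are at most $c\mu Q^2$ candidate points at level $j$. The number of records of size $k\le k_j$ is thus at most $(c\mu Q^2)^k/k!\le Q^{2k_j}e^{c\mu}$. Including the specification of $k$, level $j$ has
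\begin{equation}
\text{length}\le\frac{2\,\sigma(H_{j-1})}{m_*}\log Q+c\mu .
\label{heavy}
\end{equation}

\emph{The unrecorded mass.} In band $j$, approximate by zero the contribution of $\sigma'$, the restriction of $\sigma$ to the complement of $H_{j-1}$. Around any point of that complement, the mass within angle $1/L_{j-1}$ is less than $m_*$. It follows that every cap of radius $1/(2L_{j-1})$ has $\sigma'$-mass less than $m_*$. Summing \eqref{kernel} over dyadic annuli gives $\int\mathcal K\,d\sigma'\le m_*\mathcal K(0)+cm_*$ at each point of the complement. By \eqref{energy} and $\pi Gm_*^2/4=2$,
\begin{equation}
S\le\big[1+o(1)\big]\,\frac{2\,[M-\sigma(H_{j-1})]}{m_*}\log Q .
\label{light}
\end{equation}
The leading dependence on $\sigma$ cancels between \eqref{heavy} and \eqref{light}. Their sum over all bands is at most $[1+o(1)](M/m_*)\Lambda$.

\emph{The mass near the recorded points.} It remains to approximate, in band $j$, the mass in $H_{j-1}$. Move it to the nearest points of a net of mesh $1/(N^2L_j)$. This produces three terms, and we apply \eqref{sample} to each.
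\begin{enumerate}
\item The change caused by the move lies in $N^{-2}$ times the hull \eqref{hull}, with $n\le c\mu Q^{2N}$. Take $K=\mu/N^2$. For large $Q$, the length and the squared error are at most $c(\mu/N)\log Q$.
\item The mass from $H_{j-1}\setminus H_j$ sits on at most $cN^4\mu Q^2$ points, which are known from the record. Specify the integer $\mu_j=\lceil\sqrt G\,\sigma(H_{j-1}\setminus H_j)\rceil$, at length $O(\log\mu)$, and take $K=\mu_j+\mu/N$. Since $Z^2\le c\mu_j^2\log Q$, the length and the squared error are at most $cK\log Q$. Note that $\sum_j\mu_j\le\mu+N$.
\item The mass from $H_j$ sits on at most $cN^4\mu$ known points. Take $K=N\mu$. The length is $O_N(\mu)$ and the squared error is at most $c(\mu/N)\log Q$.
\end{enumerate}
Summed over $j$, these lengths and squared errors are at most $c\mu\log Q$ for large $Q$, hence at most $c\mu\Lambda/N$. By the Cauchy--Schwarz inequality, the cross term in $S$ between these errors and the unrecorded mass is at most $c\mu\Lambda/\sqrt N$. Equation \eqref{cost} now gives
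\begin{equation}
C_1\le\frac M{m_*}\,\Lambda\,\Big[1+cN^{-1/2}+o(1)\Big].
\label{nearupper}
\end{equation}

\subsection{Lower bound}

Now choose $Q$ so that $L_N=1/b$, which means $2N\log Q=\Lambda$.

\emph{The ensemble.} Let $K$ be the largest even integer with $Km_*\le M(1-\mu^{-1/4})$. Choose $K$ caps in antipodal pairs, of radius $c_1\mu^{-1/2}$ and separated by at least that distance. This is possible for a small constant $c_1<1/2$. Each cap contains a $1/L_{N-1}$-separated set of $q\ge cQ^{2(N-1)}$ sites. Place a mass $m_*$ at a uniformly random site in each cap, independently.

The dipole moment of these masses on the unit sphere is at most $M\mu^{-1/2}$. The leftover mass is at least $M\mu^{-1/4}$. It can therefore be spread with a positive density, containing only $\ell\le1$, that cancels the dipole. This does not affect $z$. Moving the configuration slightly inward and smoothing it gives sources in class 1, and changes $z$ and $\chi$ by arbitrarily small amounts.

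For independent variables, the chain rule for $\chi$ and the joint convexity of relative entropy give $\chi\ge\sum_{k=1}^K\chi_k$. Here
\begin{equation}
\chi_k=\frac1q\sum_{\hat x}S(\omega_{\hat x}\|\bar\omega),
\end{equation}
and $\omega_{\hat x}$ is the state with particle $k$ at $\hat x$, averaged over the other particles.

\emph{A test for each site.} For band $j$ use a window supported inside the band, and define
\begin{equation}
\tilde u_{\ell m}=\frac{g(\ell+\frac12)\,e^{b\ell}\,Y_{\ell m}(\hat x)}{(\ell+\frac12)^2\gamma_\ell},\qquad u=\tilde u/|\tilde u| .
\end{equation}
Since $e^{2b\ell}=1+O(b\ell)$ for $\ell\le1/b$,
\begin{equation}
|\tilde u|^2=\big[1+o(1)\big]\frac{\log Q}{2\pi^2G},\qquad
u\cdot z=\frac1{|\tilde u|}\int\mathcal K(\theta_{\hat x\hat y})\,d\sigma(\hat y).
\end{equation}
By \eqref{kernel}, the particles in all the other caps contribute $O(m_*)$ to the integral, and hence $o(1)$ to $u\cdot z$. Particle $k$ also contributes $o(1)$ if its distance from $\hat x$ is at least $1/L_{j-1}$. If it sits at $\hat x$, then $u\cdot z>0$ and
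\begin{equation}
\frac\pi2(u\cdot z)^2=\big[1+o(1)\big]\frac{\pi Gm_*^2}4\log Q=\big[2+o(1)\big]\log Q .
\end{equation}
Apply \eqref{test} with $\eta=N^{-2}$ and $\pi\zeta_0^2/2=(2-\eta)\log Q$. Let $\Pi_{\hat x}$ be the product of the resulting projections for the $N$ bands. They act on different modes, so they commute and are statistically independent in each $\omega_z$. Thus $\omega_{\hat x}(\Pi_{\hat x})\ge1-1/N$.

\emph{False positives.} Any other site $\hat y$ in the same cap has $1/L_i\le\theta_{\hat x\hat y}<1/L_{i-1}$ for some $1\le i\le N-1$. For each $i$ there are at most $cQ^{2(N-i)}$ such sites. In each of the $N-i$ bands with $j>i$, such a site passes the test with probability at most $Q^{-2+3\eta}$. Summing over all sites gives
\begin{equation}
\bar\omega(\Pi_{\hat x})\le cN\,Q^{3/N}/q .
\end{equation}
Monotonicity of relative entropy under this two-outcome measurement implies
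\begin{equation}
S(\omega_{\hat x}\|\bar\omega)\ge\omega_{\hat x}(\Pi_{\hat x})\log\frac1{\bar\omega(\Pi_{\hat x})}-\log2\ \ge\ \Big(1-\frac cN\Big)\Lambda-O_N(1).
\end{equation}
Since $K=[1+o(1)]M/m_*$, we conclude that
\begin{equation}
C_1\ge\frac M{m_*}\,\Lambda\,\Big[1-\frac cN-o(1)\Big].
\end{equation}
Letting $N\to\infty$ here and in \eqref{nearupper} proves \eqref{near}.

\section{Summary of Results}

\subsection*{Step 1: exterior state}
A stationary source has the BRST state \eqref{state}. Outside $R$ this consists of sharp Poincar\'e charges and the displacement \eqref{z}. At equal charges the relative entropy is exactly \eqref{S}.

\subsection*{Step 2: distant observer}
At fixed $R/a$ and large mass,
\begin{equation}
C_\nu\simeq\frac\nu3\,\frac{\log^3(M/M_{\rm P})}{\log^2(R/a)},\qquad M_{\rm P}=G^{-1/2}.
\end{equation}
For $R\ge2a$, the single approximant $w=0$ also gives $C_\nu\le c\,GM^2(a/R)^4$. At fixed mass, only the charges survive as $R\to\infty$.

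\subsection*{Step 3: area law}
At a distance $\delta=R-a$ with $R/\sqrt\mu\ll\delta\ll R$,
\begin{equation}
C_\nu\simeq\frac\nu3\,\frac{R^2}{\delta^2}\,\log^3\frac{\mu\delta^2}{R^2}.
\end{equation}

\subsection*{Step 4: saturation}
For $\delta\ll R/\sqrt\mu$ and large $\mu$,
\begin{equation}
C_1\simeq\sqrt{\frac{S_{\rm BH}}{32}}\;\log\frac{R^2}{\mu\delta^2},\qquad S_{\rm BH}=4\pi GM^2 .
\end{equation}
In this regime $C_1\le C_2\le c\,C_1$. We have not determined the leading constant of $C_2$ here.

\section{Conclusion: quantum hair, holography, and black hole entropy}

These results make the encoding proposed in \cite{CH} precise within the linearized theory. Consider the joint state $\sum_nc_n|n\rangle\otimes|T_n\rangle$, with orthonormal source states $|n\rangle$. Exterior observables do not change the label $n$, so the exterior state is
\begin{equation}
\sum_n|c_n|^2\,\omega_{T_n}.
\end{equation}
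It contains none of the relative phases. If the energies are distinct, it determines every $|c_n|^2$, because the mass is a sharp exterior observable. This is the mechanism of \cite{BMR} and \cite{CH}, and our bounds leave it intact.

Among sources with the same charges, the exterior field distinguishes far less. By Fano's inequality, if $\mathcal N$ equally likely sources can be identified with error probability $\epsilon$, then $(1-\epsilon)\log\mathcal N\le C_2+\log2$. For large $\mu$ and an observer at least a Planck length $\ell_{\rm P}$ from the source, \eqref{far} and \eqref{crude} give
\begin{equation}
C_2\le c\,\sqrt{S_{\rm BH}}\;\log(2R/\ell_{\rm P}).
\end{equation}
Stationary multipole hair can reach a capacity of order $S_{\rm BH}$ only if $(R-a)/R$ is exponentially small in $M/M_{\rm P}$.

The capacities depend only on $\mu$ and $R/a$, so every regime occurs for sources with $GM\ll R-a$, whose exterior fields are weak. Applying the formulas at $a\sim GM$ would be an extrapolation. We have also not treated radiating sources, loop corrections, or observations extending beyond $\mathcal O_R$. An argument that recovers a black hole's worth of information from the exterior must rely on such effects or on exact resolution of the charges. The linearized stationary multipoles do not supply it.

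\appendix

\section{Deriving the reduction to two scalars}

\emph{Normalization.} Write $h^{\rm TT}_{ij}$ as $\kappa$ times a canonical field with oscillators $a_{AB}(\bk)$, trace-free and tangent to the sphere of directions $\hat k$. Then $E_{ij}=\frac12k^2h^{\rm TT}_{ij}$. Multiplication by $x^i$ acts as $i\,\partial/\partial k_i$. On such tensors the double divergence in $\bk$ equals $k^{-2}D^AD^B$, where $D_A$ is the derivative on the unit sphere. So $U^E$ is a scalar field with oscillators $-\frac\kappa2D^AD^Ba_{AB}$.

The operator $D^AD^B$ annihilates the odd tensor harmonics. It maps the normalized even ones to $[(\ell-1)\ell(\ell+1)(\ell+2)/2]^{1/2}\,Y_{\ell m}$. Since $\kappa^2/8=4\pi G$, this gives \eqref{reduction} for $U^E$. Passing from $E$ to $B$ rotates the polarization by $45^\circ$ and exchanges the two parities.

\emph{Completeness.} In vacuum $W=E+iB$ is symmetric, trace-free and divergence-free, and $\partial_tW=\pm i\,\mathrm{curl}\,W$. In particular $\Box(x^ix^jW_{ij})=0$.

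Suppose $x^ix^jW_{ij}=0$ in $\mathcal O_R$. The vector $x^jW_{ij}$ is then tangent to each sphere, with vanishing surface divergence and curl. There are no harmonic one-forms on $S^2$, so it vanishes. Then $W$ is a transverse trace-free tensor on $S^2$, and it vanishes too. Since $\mathcal O_R$ is simply connected, the solution is pure gauge there.

It follows that a solution whose scalar Cauchy data vanish in $r>R$ gives zero for every $h(f)$ in $\mathcal O_R$. The converse is immediate. The two families of linear observables therefore have the same symplectic complement in one-particle space, and they generate the same von Neumann algebra.

\section{Covariance and kernel identities}

\emph{The covariance.} The partial waves of $1/(4\pi^2|\bx-\bx'|^2)$ give $\langle\psi(y)\psi(0)\rangle=Q_\ell(\cosh y)/2\pi$, where $Q_\ell$ is the Legendre function of the second kind. Euler's integral for its hypergeometric form reads
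\begin{equation}
\frac1\pi Q_\ell(\cosh y)=\int_0^\infty ds\,F(s)F(s+|y|),\qquad F(s)=\sqrt{\frac2\pi}\,\frac{e^{-(\ell+1)s}}{\sqrt{1-e^{-2s}}} .
\end{equation}
The Fourier transform of $F$ on $s>0$ is a Beta integral, equal to $\Gamma(\frac{\ell+1+i\tau}2)/[\sqrt2\,\Gamma(\frac{\ell+2+i\tau}2)]$. This gives $1/(2m_\ell)$ for the covariance of $\psi$. In the ground state, the covariance of the conjugate momentum is one quarter of the inverse, namely $m_\ell/2$.

\emph{The band kernel.} For smooth $\varphi$ with compact support in $(0,\infty)$ and $L\ge1$, one has \cite{NPW}
\begin{equation}
\Big|\sum_\ell\varphi\Big(\frac{\ell+1/2}L\Big)(2\ell+1)P_\ell(\cos\theta)\Big|\le\frac{c_\varphi L^2}{(1+L\theta)^3}.
\end{equation}
Take a smooth, nonnegative dyadic partition of unity, $\sum_i\varphi_0(2^{-i}s)=1$. Let $g$ be the sum of the terms that meet the band, or of those contained in it. Applying the estimate to $\varphi(s)=\varphi_0(s)/s^2$ with $L=2^i$ and summing gives the decay in \eqref{kernel}. The value at the origin is $\sum_\ell g(\ell+\frac12)/[2\pi(\ell+\frac12)]=(\log Q)/2\pi+O(1)$.

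\end{document}
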